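\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\NN}{\mathsf{N}}

\begin{document}

\title[An elementary lower bound for the growth rate of Av(1324)]
      {An elementary lower bound for the growth rate of
       \texorpdfstring{$\Av(1324)$}{Av(1324)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norton recently proved that the growth rate of $\Av(1324)$ is at least
$10.412263$. His proof combines the domino enumeration and concentration results
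of Bevan, Brignall, Elvey Price and Pantone with the Harris inequality and a
saddle-point estimate. We give a short, self-contained proof that uses none of
these and yields the slightly larger bound $125/12 = 10.4166\ldots$. Every
second cell of a staircase is specified by two words, one on each axis. The two
words can be chosen independently, so the number of configurations is a product
of binomial coefficients. Certain right-to-left maxima are then inflated into
small blocks, and the inequality that remains can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Av_n(1324)$ be the set of permutations of length $n$ that avoid the
pattern $1324$, and let $\Av(1324)$ be the union of these sets. The growth rate
\[
  \gr(\Av(1324)) \;=\; \lim_{n\to\infty} |\Av_n(1324)|^{1/n}
\]
exists and is finite \cite{arratia, marcustardos}, but its value is not known.
Conway, Guttmann and Zinn-Justin \cite{cgzj} estimate it numerically as
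$11.600 \pm 0.003$, and Brignall \cite{brignall} has recently shown that it is
at most $13.167248$.

Successive lower bounds have been $9$, by B\'ona \cite{bonalayered}; $9.47$, by
Albert, Elder, Rechnitzer, Westcott and Zabrocki \cite{albert}; $9.81$, by Bevan
\cite{bevan}; $10.271012$, by Bevan, Brignall, Elvey Price and Pantone
\cite{bbep}, hereafter BBEP; and $10.412263$, by Norton \cite{norton}. The last
two come from a staircase in which two-cell blocks, called dominoes, alternate
with single cells. Both rest on the exact enumeration of dominoes, on
concentration results for two of their statistics, on a log-convexity argument
that identifies the worst way to distribute leaves among strips, and on a
saddle-point estimate. Norton adds the Harris inequality, in order to separate
the two interleavings in which a single cell takes part.

This paper proves Norton's bound by a direct count. A $213$-avoiding cell can be
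built from two binary words, one marking the positions of its right-to-left
maxima and the other their values. After a negligible amount of padding, any two
of the words we use are compatible. The rule by which such a cell is interleaved
with a neighbour involves only the word on their common axis. The staircase
therefore falls apart into independent pieces, and there is no correlation to
control. This alone gives a bound above $10.13$. The rest comes from inflating
those right-to-left maxima that lie inside a component of a neighbouring cell,
and averaging over a shift shows that there are enough of them.

Several ingredients are borrowed. The red and blue colouring is that of
Claesson, Jel\'inek and Steingr\'imsson \cite{cjs}, and the staircase is BBEP's.
Alternating unrestricted cells with cells having many small components is
Bevan's idea \cite{bevan}. The interleaving rule of Lemma~\ref{lem:rule} was used
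on one axis by BBEP and on both by Norton. The description of a Catalan
permutation by the positions and values of its extreme points goes back to
Simion and Schmidt \cite{simionschmidt}, and pairs of words of this kind underlie
the upper bounds of B\'ona \cite{bonaupper} and Brignall \cite{brignall}.
B\'ona \cite{bonastrict} inflates extreme points of a staircase, by increasing
runs, to obtain the bound $9.3459$, and Section~\ref{sec:exponent} ends with the
same kind of convergence argument as his. What we add is the use of the two
words to make a lower-bound count factor, together with the choice of points to
inflate and of what to put in their place.

\begin{theorem}\label{thm:main}
$\gr(\Av(1324)) \ge 125/12$. In particular, $\gr(\Av(1324)) \ge 10.412263$.
\end{theorem}

Section~\ref{sec:background} sets up the staircase and proves three elementary
lemmas. Section~\ref{sec:construction} builds and counts the permutations.
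Section~\ref{sec:exponent} turns the count into a criterion for a lower bound,
and Section~\ref{sec:bound} verifies the criterion. The proof assumes only the
Catalan enumeration of $\Av(132)$ and $\Av(213)$, the ballot formula
\eqref{eq:ballot} and Stirling's formula.

\section{Background}\label{sec:background}

\subsection{The staircase}

We identify a permutation with its plot. A point \emph{dominates} another if it
lies above it and to its right, and the two then form an \emph{ascent}. An
occurrence of $1324$ is written $P_1P_2P_3P_4$ in order of position. Thus $P_1$
is dominated by the other three points, and $P_4$ dominates the other three.

Fix $k \ge 2$. Number the columns of a grid $0, \ldots, k$ from the left and its
rows $0, \ldots, k$ from the top. The \emph{staircase} consists of the
\emph{red} cells $R_0, \ldots, R_k$, with $R_i$ in column $i$ and row $i$, and
the \emph{blue} cells $B_1, \ldots, B_k$, with $B_i$ in column $i$ and row
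$i-1$; see Figure~\ref{fig:staircase}. A \emph{gridded permutation} is a
permutation together with $k$ vertical and $k$ horizontal dividers that put all
its points in these cells. Points take the colour of their cell. A permutation
of length $n$ has at most $(n+1)^{2k}$ griddings.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|}
\hline
R_0 & B_1 &     &     \\ \hline
    & R_1 & B_2 &     \\ \hline
    &     & R_2 & B_3 \\ \hline
    &     &     & R_3 \\ \hline
\end{array}
\]
\caption{The staircase for $k = 3$. The cell $B_i$ interleaves with $R_{i-1}$ in
value and with $R_i$ in position.}
\label{fig:staircase}
\end{figure}

In a gridded permutation no red point dominates a blue one, and an ascent whose
points have the same colour lies in a single cell. A blue point is a \emph{leaf}
if no point dominates it, and a \emph{non-leaf} otherwise. The leaves of a blue
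cell are therefore its right-to-left maxima. A blue point is \emph{covered in
position} if its position lies between those of the two points of a red ascent.
Being \emph{covered in value} is defined in the same way, and \emph{covered}
means covered in at least one of the two senses.

\begin{lemma}[the interleaving rule]\label{lem:rule}
If every red cell avoids $132$, every blue cell avoids $213$, and no non-leaf is
covered, then the gridded permutation avoids $1324$.
\end{lemma}

\begin{proof}
Suppose $P_1P_2P_3P_4$ is an occurrence. The points of a red $132$ or a blue
$213$ are linked by ascents and would lie in one cell, so neither exists. If
$P_1$ were blue, then $P_2P_3P_4$ would be a blue $213$. If $P_4$ were red, then
$P_1P_2P_3$ would be a red $132$. So $P_1$ is red and $P_4$ is blue, and to avoid
the same two patterns $P_2$ and $P_3$ must have different colours. If $P_2$ is
the blue one, it is covered in position by $P_1P_3$. If $P_3$ is the blue one,
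it is covered in value by $P_1P_2$. Both are dominated by $P_4$, so either way a
non-leaf is covered.
\end{proof}

\subsection{Components, gaps, and the two words}

Both $\Av(132)$ and $\Av(213)$ have the Catalan generating function
\[
  C(x) \;=\; \sum_{j \ge 0} C_j x^j \;=\; 1 + x + 2x^2 + 5x^3 + \cdots .
\]
The \emph{components} of a permutation are the skew indecomposable terms of its
skew decomposition. A skew sum of $132$-avoiders avoids $132$. In a
$132$-avoider every entry before the maximum exceeds every entry after it, so
the indecomposable ones are exactly those that end with their maximum. They are
counted by $xC(x)$, and the number of $132$-avoiders with $n$ points and $c$
components is the ballot number
\begin{equation}\label{eq:ballot}
  [x^n]\bigl(xC(x)\bigr)^c \;=\; \frac{c}{2n-c}\binom{2n-c}{n}.
\end{equation}

Each point of a $132$-avoider has a \emph{position gap} immediately to its right
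and a \emph{value gap} immediately above it. A gap is \emph{inner} if it lies
between two points of the same component, and \emph{outer} otherwise. On each
axis there are $c$ outer gaps and $n - c$ inner ones. Every ascent lies in one
component, and the last point of a component dominates all the others. Hence,
when the red cells avoid $132$,
\begin{equation}\label{eq:covered}
  \text{a blue point is covered exactly when it lies in an inner gap of a red
  cell.}
\end{equation}

We describe a blue cell by writing $\LL$ for each leaf and $\NN$ for each
non-leaf. Its \emph{position word} reads the points from left to right, and its
\emph{value word} reads them from top to bottom. The leaves decrease, so the
$j$th $\LL$ stands for the same point in both words.

\begin{lemma}[two words]\label{lem:words}
Let $a_1, \ldots, a_s$ and $b_1, \ldots, b_s$ be non-negative integers with
$a_1 + \cdots + a_j \ge b_1 + \cdots + b_j$ for every $j$, and with equality at
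$j = s$. Then some $213$-avoider has position word
$\NN^{a_1}\LL \cdots \NN^{a_s}\LL$ and value word
$\LL\NN^{b_1} \cdots \LL\NN^{b_s}$.
\end{lemma}

\begin{proof}
We use the classical stack construction. Push the letters of the first word onto
a stack from left to right. Just after pushing the $j$th $\LL$, pop $1 + b_j$
letters, giving each the largest value not yet used. By hypothesis the stack
never runs short and ends empty. The letters leave it in the order of the second
word.

An $\LL$ is popped before any later letter, so it is a right-to-left maximum. An
$\NN$ is still on the stack when the next $\LL$ is popped, so it is not one. In
an occurrence of $213$ the third point would be popped first. At that moment the
second point would lie above the first on the stack, and so would go on to
receive the larger value of the two, a contradiction.
\end{proof}

\subsection{Inflation and insertion}

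To \emph{inflate} a point is to replace it by a permutation occupying
consecutive positions and consecutive values, which we call a \emph{block}.

\begin{lemma}[three operations]\label{lem:ops}
Each of the following preserves the avoidance of $1324$.
\begin{enumerate}
\item[(i)] Inflating a right-to-left maximum by a non-empty $213$-avoider.
\item[(ii)] Inserting a point $p$ between two consecutive positions, immediately
below the lowest point $q$ to its left.
\item[(iii)] Inserting a point $p$ between two consecutive values, immediately
to the left of the leftmost point $q$ below it.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the result contains an occurrence $P_1P_2P_3P_4$. In (i), one of
$P_1, P_2, P_3$ lies in the block, since otherwise contracting the block gives
an occurrence in the original permutation. No outside point dominates a point of
the block, so $P_4$ lies in it too. The block is an interval on both axes, so it
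then contains $P_2P_3P_4$, which is a $213$.

In (ii), $p$ dominates no point, so it must be $P_1$. Then $qP_2P_3P_4$ is an
occurrence in the original permutation. Operation (iii) is the image of (ii)
under taking inverses, and $1324$ is its own inverse.
\end{proof}

\section{The construction and its count}\label{sec:construction}

The construction has three stages. Tiles are concatenated into red cells, red
cells are joined by blue cells into frames, and frames are decorated at their
covered leaves.

\subsection{Tiles}

\begin{definition}\label{def:tile}
Fix $t \ge 1$. A \emph{tile} is a $132$-avoider with $8t$ points and $4t$
components, together with a \emph{filling} of its position gaps and a filling of
its value gaps. A filling writes a word, possibly empty, in each gap of its
axis. In total the $4t$ outer gaps receive $3t$ letters $\LL$ and $3t$ letters
$\NN$, and the $4t$ inner gaps receive $2t$ letters $\LL$ and no $\NN$.
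\end{definition}

To choose a filling, we distribute $6t$ letters among the outer gaps, decide
which of them are $\LL$, and distribute $2t$ letters among the inner gaps. By
\eqref{eq:ballot} the number of tiles is
\[
  T \;=\; \frac13\binom{12t}{4t}
  \left[\binom{10t-1}{6t}\binom{6t}{3t}\binom{6t-1}{2t}\right]^2 .
\]
Stirling's formula gives
\begin{equation}\label{eq:K}
  \lim_{t\to\infty} T^{1/t}
  \;=\; \frac{3^{12}}{2^8}
  \left[\frac{5^{10}}{2^4\,3^6}\cdot 2^6\cdot\frac{3^6}{2^4}\right]^2
  \;=\; K^4, \qquad\text{where}\quad K \;=\; \frac{3^3\,5^5}{2^3}.
\end{equation}

\subsection{Frames}

A \emph{frame} is a gridded $1324$-avoider in which no non-leaf is covered, and
in which every leaf has a red point to its left in its own column and a red
point below it in its own row.

\begin{lemma}[many frames]\label{lem:frames}
Let $h \ge 1$ and $m = h^2$. There are at least $T^{(k-1)m}$ frames that have at
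most $8t(2k+1)m + 8tkh$ points and at least $\frac{16}{5}tkm - tkh$ covered
leaves.
\end{lemma}

\begin{proof}
Give each red cell a sequence of $m$ tiles. The sequences for $R_0$ and $R_k$
are fixed once and for all, and the others are arbitrary, which makes
$T^{(k-1)m}$ choices. The red cell is the skew sum of the permutations of its
tiles, each gap keeping the word written in it. The position letters of $R_0$
and the value letters of $R_k$ are discarded. The remaining letters will become
the blue points.

First we build $B_i$. Read the position letters of $R_i$ from left to right as
$u = u_1 \cdots u_m$, and the value letters of $R_{i-1}$ from top to bottom as
$v = v_1 \cdots v_m$, with one factor for each tile. Every factor has $5t$
letters $\LL$ and $3t$ letters $\NN$. For a \emph{shift}
$d \in \{1, \ldots, 5th\}$, to be chosen below, pad the words to
\[
  u' \;=\; \NN^{3t}\,u\,\LL^{d}, \qquad v' \;=\; \LL^{d}\,v\,\NN^{3t},
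\]
placing the new letters at the extreme ends of the column and of the row.

These words satisfy Lemma~\ref{lem:words}. They have the same number of each
letter, $u'$ ends with $\LL$, and $v'$ begins with $\LL$. For $j \le 5tm$ put
$r = \lceil j/(5t) \rceil$. The $j$th $\LL$ of $u'$ lies in $u_r$, so at least
$3tr$ letters $\NN$ precede it. Since $d \ge 1$, the $(j+1)$st $\LL$ of $v'$
comes no later than the end of $v_r$, so at most $3tr$ letters $\NN$ precede it.
This is the $j$th inequality of the lemma. For $j > 5tm$ every $\NN$ of $u'$
precedes the $j$th $\LL$, and the inequality is immediate.

Let $B_i$ be the $213$-avoider that the lemma constructs, interleaved with $R_i$
and $R_{i-1}$ as the letters prescribe. No $\NN$ lies in an inner gap, so by
\eqref{eq:covered} and Lemma~\ref{lem:rule} the resulting gridded permutation
avoids $1324$. Each $\LL$ of $u'$ has a point of $R_i$ to its left, and each
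$\LL$ of $v'$ has a point of $R_{i-1}$ below it, so we have a frame. The red
cells have $8tm$ points each, and $B_i$ has $8tm + 3t + d \le 8tm + 8th$.

Next we choose the shift. Let $x_j = 1$ if $u$ has a $j$th $\LL$ and it lies in
an inner gap, and let $x_j = 0$ for all other integers $j$. Define $y_j$
likewise from $v$. Each factor of $u$ or $v$ contributes $2t$ ones. The $j$th
leaf of $B_i$ is covered in position when $x_j = 1$ and in value when
$y_{j-d} = 1$, so the number of covered leaves in $B_i$ is
\[
  4tm \;-\; \sum_j x_j\,y_{j-d}.
\]
Any $5th$ consecutive terms of $(y_j)$ meet at most $h+1$ factors of $v$, and so
include at most $2t(h+1)$ ones. Averaging over $d$,
\[
  \frac{1}{5th}\sum_{d=1}^{5th}\sum_j x_j\,y_{j-d}
  \;\le\; \frac{2tm \cdot 2t(h+1)}{5th} \;=\; \frac45\,t\,(m+h).
\]
Some shift therefore gives $B_i$ at least $\frac{16}{5}tm - th$ covered leaves,
and we take the least such shift.

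Finally, different choices of tiles give different frames. The size of $B_i$
determines its shift, and hence which letters are padding. The other letters
give back the fillings of $R_1, \ldots, R_{k-1}$, and cutting these cells after
every $4t$ components gives back their tiles.
\end{proof}

\subsection{Decoration}

A \emph{decoration} of a frame is obtained in three steps.
\begin{enumerate}
\item Inflate each covered leaf by a blue block $1 \oplus \tau$, that is, a
point followed by a copy of $\tau$ lying above it. Here $\tau$ is any
$213$-avoider, possibly empty, chosen separately for each leaf.
\item Between each two points of a block that are consecutive in position,
insert any number of red points by operation (ii) of Lemma~\ref{lem:ops},
working from left to right.
\item Between each two points of a block that are consecutive in value, insert
any number of red points by operation (iii), working from bottom to top.
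\end{enumerate}
For a block in $B_i$, the definition of a frame ensures that the point $q$ of
Lemma~\ref{lem:ops} belongs to $R_i$ in step~2 and to $R_{i-1}$ in step~3. The
new point joins the cell of $q$. Since $1 \oplus \tau$ avoids $213$, every
decoration is a gridded $1324$-avoider by Lemma~\ref{lem:ops}.

For example, take $3142$ with $3$ in $R_0$, with $4$ in $B_1$, and with $1$ and
$2$ in $R_1$. The leaf $4$ is covered. With $\tau = 1$ and one insertion on each
axis, the three steps give $31452$, $425163$ and $6425173$.

\begin{lemma}[recovery]\label{lem:recover}
A decoration determines its frame and all the choices made in the three steps.
\end{lemma}

\begin{proof}
An insertion never covers a blue point that was uncovered. Indeed, the new point
$p$ dominates nothing, so any new red ascent has the form $ps$. Then $qs$ is
also a red ascent. As $q$ is adjacent to $p$ on one axis and farther from $s$ on
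the other, $qs$ covers every blue point that $ps$ does. The non-leaves of the
frame therefore stay uncovered, while all points of the blocks are covered. So
the covered non-leaves of the decoration are exactly the non-leaves in its
blocks.

The first point of a block is dominated by the rest of the block, and no point
of a block is dominated from outside it. Hence the blocks with $\tau$ non-empty
can be recognised: they are the maximal sets consisting of a covered non-leaf
and all the points that dominate it.

After step~1 no red point lies within the range of positions or of values of a
block. Step~2 puts none within a range of values, because each point it inserts
is adjacent in value to a red point already present. The red points within the
blocks' ranges of values are thus precisely those of step~3. Once they are
deleted, the red points within the blocks' ranges of positions are precisely
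those of step~2. Deleting these as well and contracting the blocks returns the
frame, and every choice has been read off along the way.
\end{proof}

\section{The exponent}\label{sec:exponent}

Give a gridded permutation with $n$ points the weight $z^n$, where
$0 < z \le 1/6$. At a covered leaf there are $C_j$ choices of $\tau$ of length
$j$. Each adds $j$ points and offers $2j$ places for insertions, and each place
contributes a factor $1/(1-z)$. The decorations of a frame with $n$ points and
$c$ covered leaves therefore have total weight $z^nW^c$, where
\begin{equation}\label{eq:W}
  W \;=\; \sum_{j \ge 0} C_j\,\frac{z^j}{(1-z)^{2j}}
  \;=\; C\!\left(\frac{z}{(1-z)^2}\right).
\end{equation}
The series converges because $z/(1-z)^2 < 1/4$, and $W \ge 1$. With $K$ as in
\eqref{eq:K}, define the exponent
\[
  \Phi(z) \;=\; \log K \;+\; 4\log z \;+\; \tfrac45\log W .
\]

\begin{proposition}[from the exponent to the growth rate]\label{prop:transfer}
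If $0 < z \le 1/6$ and $\Phi(z) > 0$, then $\gr(\Av(1324)) \ge 1/z$.
\end{proposition}

\begin{proof}
By \eqref{eq:K}, the $t$th root of $Tz^{16t}W^{16t/5}$ tends to
$e^{4\Phi(z)} > 1$. Fix $t$ with $Tz^{16t}W^{16t/5} > 1$, and then fix $k$ so
large that
\[
  \lambda \;=\; T^{k-1}z^{8t(2k+1)}W^{16tk/5}
  \;=\; \bigl(Tz^{16t}W^{16t/5}\bigr)^k\,\frac{z^{8t}}{T} \;>\; 1 .
\]
The decorations of the frames of Lemma~\ref{lem:frames} are gridded
$1324$-avoiders, and by Lemma~\ref{lem:recover} they are all distinct. Adding
their weights gives, for every $h$,
\[
  \sum_{n \ge 0} (n+1)^{2k}\,|\Av_n(1324)|\,z^n
  \;\ge\; \lambda^{h^2}\left(\frac{z^8}{W}\right)^{tkh}.
\]
The right-hand side tends to infinity with $h$, so the series diverges. It would
converge if $z\,\gr(\Av(1324))$ were less than $1$.
\end{proof}

\section{The bound}\label{sec:bound}

\subsection{The evaluation}

Take $z = 12/125$. Then
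\[
  Kz^4 \;=\; \frac{2^5\,3^7}{5^7} \;=\; \frac{69984}{78125} \;>\; 0.895,
  \qquad
  \frac{z}{(1-z)^2} \;=\; \frac{1500}{12769} \;>\; 0.117 .
\]
The first four terms of \eqref{eq:W} give
\[
  W \;>\; 1 + 0.117 + 2(0.117)^2 + 5(0.117)^3 \;>\; 1.15 .
\]
Consequently
\[
  e^{5\Phi(z)} \;=\; (Kz^4)^5\,W^4 \;>\; (0.895)^5(1.15)^4
  \;>\; 0.574 \cdot 1.749 \;>\; 1 .
\]
Proposition~\ref{prop:transfer} now gives
$\gr(\Av(1324)) \ge 125/12 > 10.412263$, and Theorem~\ref{thm:main} is proved.
\qed

\subsection{Controls}

Two comparisons, neither needed for the proof, relate the count to earlier ones.
Omitting the decorations amounts to replacing $W$ by $1$, and the frames alone
give $K^{1/4} = 10.13\ldots$. This is close to the $81/8$ of BBEP's first
construction with dominoes.

Suppose that we also leave the inner gaps empty, and take tiles with $n$ red
points, $c$ components and $b$ letters on each axis, half of them $\LL$. Up to a
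polynomial factor the number of such tiles is
\[
  \binom{2n-c}{n}\left[\binom{b+c}{c}\binom{b}{b/2}\right]^2 .
\]
Here the two independent words contribute $\binom{b}{b/2}^2$, which has the same
exponential order $4^b$ as the number of all $213$-avoiders on $b$ points. The
expression thus agrees in exponential order with the count behind Bevan's
preliminary bound of $9.40399$ \cite[\S2]{bevan}, in which those cells are
counted directly.

\end{document}
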